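\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem*{teon}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\p{\mathbb P}
\def\M{\mathcal M}
\def\R{\mathcal R}
\def\HH{\mathcal H}
\def\mm{\mathbf M}
\def\e{\mathbf e}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sing}{Sing}

\title{Covers of the moduli of curves: Kodaira dimension and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

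\begin{document}

\begin{abstract}
We study the Kodaira dimension of arbitrary finite \'etale covers of the moduli stack of curves of genus $g\geq 4$. These include the components of the moduli of curves with a $G$-cover, for every finite group $G$. Each non-trivial cover dominates a minimal one, defined by a maximal subgroup of the mapping class group. We prove that, with finitely many exceptions in total, a minimal cover becomes of general type as soon as one point is marked. Again with finitely many exceptions, it is of general type without marked points, unless its monodromy group is alternating. No congruence hypothesis and no hypothesis on the singularities is needed.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to bound the set of covers of the moduli space of curves which fail to be of general type. We treat all finite covers at once, and in particular the moduli spaces $\R_{g,G}$ of curves with a $G$-cover for all finite groups $G$.

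By the work of Harris, Mumford and Eisenbud \cite{HM,EH} and of Farkas, Jensen and Payne \cite{FJP}, the space $\M_g$ is of general type for $g\geq 22$. Farkas recently added $g=19,20$ \cite{F}. On the other hand, $\M_g$ is uniruled for $g\leq 16$, the last case being due to Farkas and Verra \cite{FV16}. A principle attributed to Mumford (see \cite{FVint}) says that in genus $g>2$ the moduli spaces of curves, with or without marked points and level structures, should be of general type apart from finitely many cases.

This principle has been tested on several explicit covers, among them Prym curves \cite{FL}, odd spin curves \cite{FVspin} and curves with a point of order three \cite{CEFS}. In each case one finds an effective divisor adapted to the cover and proves that pluricanonical forms extend over its singularities. The singularities were described by Chiodo and Farkas \cite{CF} for cyclic covers, and by Galeotti \cite{Ga1} for $\overline\R_{g,G}$ with $G$ arbitrary. Galeotti deduced that the moduli of connected $S_3$-covers is of general type in odd genus $g\geq 13$ \cite{Ga2}. For abelian level structures of high order, see \cite{AV}. The closest finiteness statement concerns abelian surfaces: Borisov \cite{Bo} proved that only finitely many subgroups of finite index in $\mathrm{Sp}_4(\Z)$ give a quotient not of general type. All those subgroups are congruence subgroups, whereas no comparable description is available for the mapping class group $\Mod_g$.

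Here we prove a finiteness theorem which does not require such a description. For a subgroup $\Gamma\subset\Mod_g$ of finite index, let $\M_g(\Gamma)\to\M_g$ be the associated cover, and let $\M_{g,n}(\Gamma)$ be its pullback to $\M_{g,n}$. A cover of a variety of general type is of general type. The critical covers are therefore the minimal ones, for which $\Gamma$ is a maximal subgroup. There are infinitely many of them in each genus, arising for instance from homology and from quantum representations \cite{MR}. Our main result is Theorem \ref{teo_pointed}.

\begin{teon}
Consider all pairs $(g,\Gamma)$ with $g\geq 4$ and $\Gamma$ a maximal subgroup of finite index in $\Mod_g$. For all but finitely many of them, $\M_{g,n}(\Gamma)$ is of general type for every $n\geq 1$.
\end{teon}

It follows from a statement about all subgroups of finite index, Theorem \ref{teo_list}. This says that only finitely many families of rational curves can prevent a pointed cover from being of general type.

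\begin{teon}
For each $g\geq 4$ there is a finite, conjugation invariant set $\HH$ of subgroups of $\Mod_g$, each containing a non-separating Dehn twist, with the following property. If a subgroup $\Gamma$ of finite index contains a member of $\HH$, then $\M_g(\Gamma)$ is uniruled. Otherwise $\M_{g,n}(\Gamma)$ is of general type for every $n\geq 1$.
\end{teon}

Without marked points we obtain Theorem \ref{teo_unpointed}. It is the only part of the paper which depends on the classification of finite simple groups.

\begin{teon}
For all but finitely many pairs $(g,\Gamma)$ with $g\geq 4$ and $\Gamma$ maximal of finite index, either $\M_g(\Gamma)$ is of general type, or the monodromy group of $\M_g(\Gamma)\to\M_g$ is an alternating group.
\end{teon}

These results stop short of Mumford's principle in full. We do not decide the unpointed case with alternating monodromy, although we show that there the canonical class is arbitrarily close to being pseudo-effective. We do not compute the finite exceptional sets, and we do not bound the number of exceptions among the covers lying above an exceptional one.

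In \S\ref{s_cov} we fix the notation and a big divisor class. In \S\ref{s_forms} we show that its sections give pluricanonical forms on which the singularities of a cover impose no condition. In \S\ref{s_rat} we study the monodromy of rational curves of bounded degree, and in \S\ref{s_max} we prove the two finiteness theorems.

\section{Finite covers of the moduli of curves}\label{s_cov}

We work over $\C$. We fix $g\geq 4$ and put $d=3g-3$.

\subsection{Subgroups and $G$-covers}

We write $\mm_g\subset\overline\mm_g$ for the moduli stacks and $\M_g\subset\overline\M_g$ for their coarse spaces. Let $U\subset\M_g$ be the locus of curves without non-trivial automorphisms. Its complement has codimension $g-2\geq 2$, so $\pi_1(U)=\Mod_g$.

By a \emph{twist} we mean a Dehn twist about a non-separating simple closed curve. All twists are conjugate. The group $\Mod_g$ is perfect, and it is generated by $2g+1$ twists \cite{FM}.

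\begin{defin}
For $\Gamma\subset\Mod_g$ of finite index, $\M_g(\Gamma)$ is the quotient of Teichm\"uller space by $\Gamma$, and $U_\Gamma\to U$ is its restriction to $U$. The \emph{monodromy group} of the cover is the permutation group induced by $\Mod_g$ on $\Mod_g/\Gamma$. We denote by $\fix(\Gamma)$ the number of cosets fixed by a twist.
\end{defin}

The variety $\M_{g,n}(\Gamma)$ is birational to the $n$th fibre power of the universal curve over $U_\Gamma$. General type always refers to a smooth projective model.

\begin{rmk}\label{rmk_G}
Over $U$, the space $\R_{g,G}$ is the finite \'etale cover whose fibre is the set of conjugacy classes of homomorphisms $\pi_1(C)\to G$. Each of its components is therefore birational to $\M_g(\Gamma)$, where $\Gamma$ is the stabilizer of one such class.
\end{rmk}

Let $f\colon X_\Gamma\to\overline\M_g$ be the normalization of $\overline\M_g$ in $U_\Gamma$. Suppose that $C$ is irreducible with one node, and let $t$ be the smoothing parameter on $\Def(C)$. Over $\Def(C)$ the cover is a disjoint union of cyclic covers $t=\tau^k$, one for each cycle of length $k$ of a twist acting on $\Mod_g/\Gamma$. A general such $C$ has no automorphisms. We let $D_\Gamma\subset X_\Gamma$ be the union of the components of $f^{-1}(\Delta_0)$ along which $f$ is unramified. Then
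\begin{equation}\label{eq_fix}
\deg(D_\Gamma\to\Delta_0)=\fix(\Gamma).
\end{equation}

\subsection{A big divisor class}

Let $\delta=\sum\delta_i$ be the boundary of $\overline\mm_g$. The fibre of $\Omega^1_{\overline\mm_g}(\log\delta)$ at $C$ is $H^0(C,\omega_C^{2})$, and $K_{\overline\mm_g}+\delta=13\lambda-\delta$ \cite{HM}. We put
\begin{equation}\label{eq_B}
B:=K_{\overline\mm_g}+\delta-\frac12\delta_0-4\sum_{i\geq1}\delta_i=13\lambda-\frac32\delta_0-5\sum_{i\geq 1}\delta_i .
\end{equation}

\begin{lemma}\label{lemma_big}
The class $B$ is big.
\end{lemma}

\begin{proof}
For odd $g$, the Brill--Noether divisor has class a positive multiple of
$$(g+3)\lambda-\frac{g+1}{6}\delta_0-\sum_{i\geq 1} i(g-i)\delta_i .$$
For $g=2k-2$, the Petri divisor has class a positive multiple of
$$(6k^2+k-6)\lambda-k(k-1)\delta_0-\sum_{i\geq 1} f_i\delta_i,\qquad f_i\geq f_1=(2k-3)(3k-2).$$
See \cite[Theorems 1 and 2]{EH}. Write either class as $a\lambda-\sum a_i\delta_i$. Then $a_0/a\geq 2/17$, and $a_i/a\geq 7/17$ for $i\geq1$. In the even case both inequalities reduce to $(k-3)(5k-4)\geq0$. Hence $17\lambda-2\delta_0-7\sum_{i\geq1}\delta_i$ is $\Q$-effective. Multiplying by $3/4$ shows that $B-\frac14\lambda$ is $\Q$-effective, and $\lambda$ is big.
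\end{proof}

\section{Pluricanonical forms}\label{s_forms}

\subsection{A weighted age inequality}

We write $\e(r)=\exp(2\pi i r)$, and $\{r\}$ for the fractional part of $r$. The \emph{age} of a linear map with eigenvalues $\e(a_i)$, $0\leq a_i<1$, is $\sum a_i$. If the map cyclically permutes $\ell$ independent subspaces of dimension $k$, they contribute at least $k(\ell-1)/2$ to its age.

Let $C$ be a stable curve of genus $g$ and $\varphi\in\Aut(C)$. Let $\alpha(\varphi)$ be the age of $\varphi^*$ on $H^0(C,\omega_C^2)$. In accordance with (\ref{eq_B}), we give a node $q$ the weight $b_q=\frac12$ if it is non-separating, and $b_q=4$ if it is separating.

The next proposition is a variant of \cite[Theorem 2]{HM} in which non-separating nodes count only one half. Its proof follows the scheme used there and in \cite{CF,Ga1}.

\begin{prop}\label{prop_age}
Let $\varphi\neq\mathrm{id}$, and assign a rational number $x_q>0$ to each node of $C$. Assume that, whenever $\varphi$ fixes $q$, the map $\varphi^*$ acts by $\e(x_q)$ on the tensor product of the cotangent lines of the two branches. Then
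$$w:=\alpha(\varphi)+\sum_q b_qx_q\geq 1 .$$
\end{prop}

\begin{proof}
Suppose $w<1$. For a component $Z$ of the normalization, let $g_Z$ be its genus and $D_Z$ the set of its points over the nodes. Residues give an equivariant exact sequence
$$0\to\bigoplus_Z H^0(Z,\omega_Z^2(D_Z))\to H^0(C,\omega_C^2)\to\C^{\sing C}\to0,$$
whose last term is the permutation representation. So $\varphi$ fixes all the nodes, except possibly for one \emph{exchanged pair} $\{q,q'\}$, which contributes $\frac12$ to $w$.

Call a fixed node \emph{folded} if $\varphi$ exchanges its branches and $\varphi^2$ is the identity on them. For a folded node $x_q$ is an integer, so it contributes at least $\frac12$.

\medskip
\emph{Step 1. Every component is preserved.} Suppose $\varphi Z\neq Z$, and put $k=3g_Z-3+|D_Z|$. The orbit of $Z$ contributes at least $k/2$. If a point of $D_Z$ lies over a fixed node, then this node joins $Z$ to $\varphi Z$, its branches are exchanged, and $\varphi^2Z=Z$.

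If there is no exchanged pair, it follows that $C=Z\cup\varphi Z$. As $k\leq 1$, we get $g=2g_Z+|D_Z|-1\leq3$, a contradiction.

If there is an exchanged pair, then $k=0$. The curves $Z$ and $\varphi Z$ carry six special points, and only four points lie over $q,q'$. So some fixed node joins $Z$ to $\varphi Z$. The other two points of $D_Z$ are not glued together, since otherwise $g=2$. As $\varphi^2$ fixes every node, it fixes the three points of $D_Z$. Thus the node is folded, and $w\geq\frac12+\frac12$.

\medskip
\emph{Step 2. The active components.} Call $Z$ \emph{active} if $\varphi|_Z\neq\mathrm{id}$; there is at least one such component. Let $\alpha_Z<1$ be the age on $H^0(Z,\omega_Z^2(D_Z))$. The orbits in $D_Z$ have length $1$, $2$ or $4$, and length $4$ occurs only over an exchanged pair. Let $n_1$ and $n_2$ be the numbers of orbits of length $1$ and $2$.

By \cite[Proposition 3]{HM}, a non-trivial automorphism of a smooth curve of genus at least $2$ has age at least $1$ on quadratic differentials, with three exceptions. They are the hyperelliptic involutions in genus $2$ and $3$, and a bielliptic involution in genus $2$. In particular $g_Z\leq 3$, so $D_Z\neq\varnothing$. The bielliptic case gives $\alpha_Z=(1+n_1+n_2)/2\geq1$. A translation of a genus one curve acts by a multiple of the regular representation. The following possibilities remain.
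\begin{enumerate}
\item[(A)] $\varphi|_Z$ is an involution with rational quotient. The invariant subspace has dimension $2g_Z-1+n_2$, so $\alpha_Z=(g_Z+n_1+n_2-2)/2$.
\item[(B)] $g_Z=1$, $\varphi|_Z$ is a translation of order $2$, $(n_1,n_2)=(0,1)$, and $\alpha_Z=\frac12$.
\item[(C)] $g_Z=0$, $\varphi|_Z$ has order $4$, and $D_Z$ contains an orbit of length $4$. The form $dz^2/(z^4-1)$ shows that $\alpha_Z\geq\frac12$.
\item[(D)] $g_Z=1$ and $\varphi^*dz=\e(r)\,dz$, where $0<r<1$ and $\e(r)$ has order $3$, $4$ or $6$.
\end{enumerate}
In case (D), and also when $g_Z=1$ and $\varphi^*dz=-dz$, the form $dz^2$ contributes $\{2r\}$. Multiplying $dz$ by a differential with two simple poles, we find
\begin{equation}\label{eq_ell}
\alpha_Z\geq\{2r\}+r\ \text{ if } n_1\geq2,\qquad \alpha_Z\geq\{2r\}+\{r+\tfrac12\}\ \text{ if } n_2\geq1 .
\end{equation}

\medskip
\emph{Step 3. All orders divide $4$, and no fixed node is separating.} Suppose that $\varphi|_Z$ has order $3$ or $6$. In order $3$ we have $n_2=0$, and in order $6$ we have $n_1\leq1$. Then (\ref{eq_ell}) forces $D_Z$ to be a single point, lying over a separating node $q$. As $g>2$, the component on the other side is not of the same kind. So $\varphi^*$ acts on its branch by $\e(r')$ with $4r'\in\Z$. The positive number $\{2r\}+4x_q$ is congruent to $6r+4r'$ modulo $\Z$, hence is an integer. This gives $w\geq1$.

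Therefore all orders divide $4$. At a fixed separating node $4x_q$ would now be a positive integer, so there is no such node.

\medskip
\emph{Step 4. There is no exchanged pair.} If there is one, then no node is folded and every $\alpha_Z$ is less than $\frac12$. Each active component is then of type (A) with $g_Z+n_1+n_2=2$. By stability and Step 3,
$$(g_Z,n_1,n_2)\in\{(1,0,1),\ (0,0,2),\ (0,1,1)\}.$$
An orbit of length $2$ over a fixed node would make that node folded. So the active components are exactly those passing through $q$ and $q'$, and together they carry two orbits of length $2$. Their union is connected, of arithmetic genus at most $3$. It must therefore meet the rest of $C$, and by Step 3 it does so in at least two nodes. At these nodes $x\equiv\frac12$ modulo $\Z$. Hence $w\geq\frac12+\frac14+\frac14$.

\medskip
\emph{Step 5. Conclusion.} Now (C) does not occur, and every orbit of length $2$ lies over a self-intersection node. Let $Z$ be active. By Step 3, $n_1\neq1$. If $n_1=0$, then $C$ is irreducible and $g=g_Z+n_2\leq3$. Here we use, for (D), that an automorphism of order $4$ of an elliptic curve has a single orbit of length $2$.

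So $n_1\geq2$. In case (A) this leaves $(0,2,1)$ and $(1,2,0)$. The first has $\alpha_Z=\frac12$ and a folded node, so it is excluded. Thus $g_Z=1$, $n_1=2$ and $r\in\{\frac14,\frac12,\frac34\}$.

By (\ref{eq_ell}) every active component has $\alpha_Z\geq\frac12$, so $Z$ is the only one. Its two fixed special points are not glued together, since $g\geq4$. They lie over two nodes with $x\geq r$. We conclude that $w\geq\{2r\}+2r\geq1$, a contradiction.
\end{proof}

\subsection{Extension of forms}

From now on $m$ is a sufficiently divisible positive integer. Then $mB$ descends to a line bundle on $\overline\M_g$. By (\ref{eq_B}), a section of $f^*(mB)$ on $X_\Gamma$ restricts to an $m$-canonical form on $U_\Gamma$.

\begin{defin}
Let $W$ be smooth of dimension $d$, and let $h\colon W\dashrightarrow U_\Gamma$ be dominant. A prime divisor $E\subset W$ is a \emph{Lefschetz divisor} if, near a general point of $E$, the induced family of curves extends to a family of stable curves with smooth total space, whose fibres over $E$ are irreducible with one node.
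\end{defin}

The monodromy around a Lefschetz divisor is a twist.

\begin{prop}\label{prop_ext}
Let $\sigma\in H^0(X_\Gamma,f^*(mB))$, and let $h$ be as above. Then $h^*\sigma$ can have poles only along Lefschetz divisors. If $\sigma$ vanishes to order at least $m/2$ along $D_\Gamma$, then $h^*\sigma$ is regular on $W$.
\end{prop}

\begin{proof}
Take analytic coordinates $(u,z_2,\dots,z_d)$ at a general point of a prime divisor $E=\{u=0\}$, and write $dz=dz_2\wedge\dots\wedge dz_d$. After a base change $u=s^e$, the family extends to a stable family with central fibre $C$. The transformation $s\mapsto\e(1/e)s$ induces an automorphism $\varphi$ of $C$, and the classifying map $c$ to $\Def(C)$ satisfies
$$c(\e(1/e)s,z)=\varphi(c(s,z)).$$
If $\varphi=\mathrm{id}$ then $c$ descends, and we take $e=1$.

Let $t_q$ be the smoothing parameter of a node $q$, and put $x_q=\ord_s(c^*t_q)/e$. These numbers are positive, because the point of $E$ is general. By equivariance they satisfy the hypothesis of Proposition \ref{prop_age}.

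Choose a frame $\theta_1,\dots,\theta_d$ of $\Omega^1_{\Def(C)}(\log\delta)$ with $\varphi^*\theta_i=\e(a_i)\theta_i$ and $0\leq a_i<1$. Then $\sum a_i=\alpha(\varphi)$. In the invariant frame $ds/s,dz_2,\dots,dz_d$, the coefficients of $c^*\theta_i$ are holomorphic and have character $\e(a_i)$. Hence they are divisible by $s^{ea_i}$.

A local generator of $mB$ is $\prod t_q^{mb_q}(\theta_1\wedge\dots\wedge\theta_d)^m$. The coefficient of $\sigma$ with respect to this generator is locally bounded, since $f$ is finite. Therefore
$$h^*\sigma=F\cdot\Big(\frac{du}{u}\wedge dz\Big)^{m},\qquad \ord_E F\geq m\Big(\alpha(\varphi)+\sum_q b_qx_q\Big).$$
The form is regular along $E$ as soon as $\ord_EF\geq m$. For $\varphi\neq\mathrm{id}$ this holds by Proposition \ref{prop_age}.

Suppose $\varphi=\mathrm{id}$. If $C$ is smooth, the generator is a regular form, and so is its pullback. If $C$ is singular, the $x_q$ are positive integers. Then $\sum b_qx_q\geq1$, unless $C$ has a single node, this node is non-separating, and $x_q=1$. This is exactly the case of a Lefschetz divisor.

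In this last case $c^*t_q$ has order one. Hence $h$ factors locally through a sheet $t_q=\tau^k$ with $k=1$. On such a sheet the additional hypothesis makes the coefficient of $\sigma$ divisible by $t_q^{m/2}$. Thus $\ord_EF\geq m/2+m/2$.
\end{proof}

\subsection{Covers on which a twist has few fixed points}

We now count the conditions imposed along $D_\Gamma$. This is the method of Tai \cite{Tai}, which is also the basis of \cite{Bo}.

\begin{prop}\label{prop_fpr}
There is a constant $\eta_g>0$ such that $\M_g(\Gamma)$ is of general type whenever $\fix(\Gamma)<\eta_g\,[\Mod_g:\Gamma]$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma_big}, there is an ample $\Q$-divisor $A$ on $\overline\M_g$ with $B-A$ effective. Fix a normal projective variety $S$ with a finite surjective morphism to $\overline\mm_{g-1,2}$ (see \cite[Ch.~XII]{ACG}). Gluing the two points maps $S$ finitely onto $\Delta_0$. The conormal bundle of the gluing map is $\Psi=\psi_1+\psi_2$. Fix an ample line bundle $H$ on $S$ such that $H$ and $H-\Psi$ are effective. None of these choices depends on $\Gamma$.

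Let $D$ be a component of $D_\Gamma$, and let $D'$ be the normalization of a component of $D\times_{\Delta_0}S$ dominating $S$. The finite map $p\colon D'\to S$ has degree at most $\deg(D\to\Delta_0)$. If a section of $f^*(mA)$ vanishes to order at least $j$ along $D$, its coefficient of order $j$ is a rational section of $p^*(mA+j\Psi)$.

This rational section is regular. Indeed, locally $S$ maps to a branch $\{t_1=0\}$ of the boundary of some $\Def(C)$. Each local sheet of $X_\Gamma$ is dominated by a cover $t_i=\tau_i^M$ of $\Def(C)$. Consider such a cover on which $\{\tau_1=0\}$ maps into $D$. There the section is a holomorphic function divisible by $t_1^j$, and its coefficient of order $j$ is the restriction of the quotient to $\{\tau_1=0\}$. So the coefficient is locally bounded on the normal variety $D'$.

For $j\leq m$ we have $h^0(p^*(mA+j\Psi))\leq h^0(p^*m(A+H))$. We sum over $0\leq j<m/2$ and over the components $D$, and use (\ref{eq_fix}). The sections of $f^*(mA)$ vanishing to order $m/2$ along $D_\Gamma$ thus form a space of dimension at least
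$$\Big([\Mod_g:\Gamma]\,A^d-\frac d2\,\fix(\Gamma)\,(A+H)^{d-1}\Big)\frac{m^d}{d!}+o(m^d),$$
where $(A+H)^{d-1}$ is computed on $S$. Multiply them by a fixed non-zero section of $m(B-A)$. By Proposition \ref{prop_ext}, we obtain $m$-canonical forms on a smooth projective model. So we can take $\eta_g=2A^d/\big(d\,(A+H)^{d-1}\big)$.
\end{proof}

\section{Rational curves and monodromy}\label{s_rat}

We fix an ample Cartier divisor $L$ on $\overline\M_g$ and use the same letter for its pullbacks. For each $\Gamma$, let $W_\Gamma$ be a smooth projective compactification of $U_\Gamma$ which maps to $\overline\M_g$ and whose boundary is a normal crossing divisor.

\subsection{Rational curves of bounded degree}

We use two results on a smooth projective variety $W$ of dimension $d$.
\begin{itemize}
\item A $\Q$-divisor which is not pseudo-effective has negative degree on the members of some covering family of irreducible curves \cite[Theorem 0.2]{BDPP}.
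\item If $L$ is nef and $C$ is an irreducible curve with $K_W\cdot C<0$, then through each point of $C$ there is a rational curve $R$ with $L\cdot R\leq 2d\,(L\cdot C)/(-K_W\cdot C)$. See \cite{MM} and \cite[Theorem II.5.8]{K96}.
\end{itemize}
We combine them with the normality of the monodromy in a covering family, a principle taken from the theory of Shafarevich maps \cite{K95}. Bounded families have been used to control finite covers, for arithmetic purposes, in \cite{Se} and \cite{BM}.

\begin{prop}\label{prop_list}
For every rational $\varepsilon>0$ there is a finite, conjugation invariant set $\HH_\varepsilon$ of subgroups of $\Mod_g$ such that:
\begin{enumerate}
\item if $K_{W_\Gamma}+\varepsilon L$ is not pseudo-effective, then $\Gamma$ contains a member of $\HH_\varepsilon$;
\item if $\Gamma$ contains a member of $\HH_\varepsilon$, then $\M_g(\Gamma)$ is uniruled;
\item each member of $\HH_\varepsilon$ contains a twist.
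\end{enumerate}
\end{prop}

\begin{proof}
\emph{Construction.} Consider the non-constant morphisms $a\colon\p^1\to\overline\M_g$ with $a(0)\in U$ and $\deg a^*L\leq 2d/\varepsilon$. They are parametrized by a scheme of finite type. By generic smoothness and noetherian induction, we can partition it into finitely many smooth irreducible locally closed subvarieties $T_j$ such that the reduced preimage $S_j\subset\p^1\times T_j$ of $\overline\M_g\setminus U$ is finite and \'etale over $T_j$.

Put $V_j=(\p^1\times T_j)\setminus S_j$. Then $V_j\to T_j$ is a topological fibre bundle with connected fibres. Let $H_j\subset\Mod_g$ be the image of the fundamental group of a fibre under the evaluation map $V_j\to U$. It is normalized by the image of $\pi_1(V_j)$.

We keep only the indices for which $V_j\to U$ is dominant. For a dominant morphism of smooth varieties, the image of the fundamental group has finite index. Hence each remaining $H_j$ has finitely many conjugates. Let $\HH_\varepsilon$ be the set of all these conjugates.

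\medskip
\emph{Proof of (1).} There is a covering family of curves $C\subset W_\Gamma$ with $-K_{W_\Gamma}\cdot C>\varepsilon L\cdot C\geq 0$. So through a general point $x\in U_\Gamma$ there is a rational curve $R$ with $L\cdot R\leq 2d/\varepsilon$. It is not contracted in $\overline\M_g$, since the map is \'etale at $x$. A parametrization of $R$ sending $0$ to $x$ therefore defines a point $a$ of some $T_j$. As $x$ is general, $V_j\to U$ is dominant. The map $a^{-1}(U)\to U$ lifts to $U_\Gamma$, so $\Gamma$ contains a conjugate of $H_j$.

\medskip
\emph{Proof of (2).} Suppose that $\Gamma$ contains a conjugate of $H_j$. Then a fibre of $V_j\to T_j$ lifts to some connected component $V'$ of $V_j\times_UU_\Gamma$. The image of its fundamental group is normal in $\pi_1(V_j)$. So the cover $V'\to V_j$ is trivial over every fibre. Thus $V'$ is covered by rational curves which are not contracted in $U_\Gamma$, and $V'$ dominates $U_\Gamma$.

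\medskip
\emph{Proof of (3).} At a general point of $V_j$, the evaluation map is a submersion and its restriction to the fibre is an immersion. So there is a smooth irreducible subvariety $T'\subset T_j$ of dimension $d-1$ for which $h\colon\p^1\times T'\dashrightarrow U$ is dominant.

By Lemma \ref{lemma_big} there is a non-zero section $\sigma$ of $mB$. On a general line $\p^1\times\{t\}$, the form $h^*\sigma$ restricts to a non-zero rational section of $\mathcal O(-2m)$. It must therefore have a pole along a prime divisor $E$ dominating $T'$. By Proposition \ref{prop_ext}, applied to the trivial cover, $E$ is a Lefschetz divisor. A general line meets $E$ transversally at general points, and a small loop around one of them has a twist as its monodromy.
\end{proof}

\subsection{The pointed spaces}

The next lemma is a uniform version of Viehweg's additivity theorem for families of curves \cite{Vi}. The point is that $\varepsilon_0$ is independent of $\Gamma$.

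\begin{lemma}\label{lemma_point}
There is a rational number $\varepsilon_0>0$, depending only on $g$ and $L$, with the following property. If $K_{W_\Gamma}+\varepsilon_0L$ is pseudo-effective, then $\M_{g,n}(\Gamma)$ is of general type for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $\psi$ be the relative dualizing class of $\overline\mm_{g,1}\to\overline\mm_g$. It is relatively ample and $\lambda$ is big on the base, so $\psi+k\lambda$ is big for large $k$. The Wronskian is a non-zero section of $\binom{g+1}{2}\psi-\lambda$. It follows that $\psi$ is big. We choose $\varepsilon_0$ so that $\psi-\varepsilon_0L$ is big.

Write $W=W_\Gamma$, and let $\partial W$ be its boundary. Let $Z^0$ be the $n$th fibre power of the universal curve over $U_\Gamma$. Choose a smooth projective compactification $Z$ of $Z^0$ on which the projection $p\colon Z\to W$ and the $n$ projections to $\overline\M_{g,1}$ are morphisms. Let $\psi^{(i)}$ be the pullbacks of $\psi$. We claim that
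\begin{equation}\label{eq_eff}
K_Z-p^*K_W-\sum_i\psi^{(i)}\quad\text{is $\Q$-effective.}
\end{equation}

On $Z^0$ the exterior product identifies $p^*K_W+\sum\psi^{(i)}$ with $K_Z$. We must check that this identification has no pole along a prime divisor $E\subset Z\setminus Z^0$. Since $Z^0\to U_\Gamma$ is proper, $p(E)\subset\partial W$. Take coordinates $(u,z)$ at a general point of $E=\{u=0\}$. After a base change $u=s^e$, each of the $n$ projections lifts to a chart of $\overline\mm_{g,1}$. On the $i$th chart, a generator of $\psi$ is the image of a $1$-form $\theta_i$ with logarithmic poles on the boundary.

A local generator of $K_W$ has the form $t\eta$, where $t$ is an equation of $\partial W$ and $\eta$ is a logarithmic $d$-form. The pullback of $\eta\wedge\theta_1\wedge\dots\wedge\theta_n$ is a holomorphic multiple of $\frac{ds}{s}\wedge dz$, and $p^*t$ is divisible by $u$. Hence the pullback of $t\eta\wedge\theta_1\wedge\dots\wedge\theta_n$ is a holomorphic multiple of $du\wedge dz$. This proves (\ref{eq_eff}).

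Up to an effective class, $K_Z$ is therefore equal to
$$p^*(K_W+n\varepsilon_0L)+\sum_i(\psi^{(i)}-\varepsilon_0L).$$
The first term is pseudo-effective. The second is big, because each projection $Z\to\overline\M_{g,1}$ is surjective and their product is generically finite onto its image.
\end{proof}

\begin{teo}\label{teo_list}
For each $g\geq4$ there is a finite, conjugation invariant set $\HH$ of subgroups of $\Mod_g$, each containing a twist, such that for every $\Gamma$ of finite index:
\begin{enumerate}
\item if $\Gamma$ contains a member of $\HH$, then $\M_g(\Gamma)$ is uniruled;
\item otherwise $\M_{g,n}(\Gamma)$ is of general type for all $n\geq1$.
\end{enumerate}
\end{teo}

\begin{proof}
Take $\HH=\HH_{\varepsilon_0}$, and apply Proposition \ref{prop_list} and Lemma \ref{lemma_point}.
\end{proof}

\begin{coro}
Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be subgroups of finite index, not necessarily normal, whose intersection contains no twist. For all large $i$ and all $n\geq1$, the variety $\M_{g,n}(\Gamma_i)$ is of general type.
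\end{coro}

\begin{proof}
Choose a twist in each member of $\HH$. For large $i$, the group $\Gamma_i$ contains none of these finitely many twists.
\end{proof}

\section{Maximal subgroups}\label{s_max}

For $g\geq 24$ the space $\M_g$ is of general type \cite{HM,EH}. So are all the $\M_g(\Gamma)$, and by Lemma \ref{lemma_point} all the $\M_{g,n}(\Gamma)$. It is therefore enough to prove the finiteness statements for each fixed $g$.

\subsection{The case with marked points}

\begin{prop}\label{prop_over}
For every rational $\varepsilon>0$ there are finitely many proper subgroups $\Lambda_1,\dots,\Lambda_s$ of finite index in $\Mod_g$ with the following property. If $\Gamma\neq\Mod_g$ and $K_{W_\Gamma}+\varepsilon L$ is not pseudo-effective, then $\Gamma$ is contained in some $\Lambda_i$.
\end{prop}

\begin{proof}
The group $\Mod_g$ acts by conjugation on the finite set $\HH_\varepsilon$. Let the $\Lambda_i$ be the stabilizers of those subsets of $\HH_\varepsilon$ which are not invariant.

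Given $\Gamma$ as in the statement, consider the subset $\{H\in\HH_\varepsilon\mid H\subset\Gamma\}$. It is stabilized by $\Gamma$, and it is non-empty by Proposition \ref{prop_list}(1). Suppose it were invariant under $\Mod_g$. By Proposition \ref{prop_list}(3), the group $\Gamma$ would contain all the conjugates of a twist. These generate $\Mod_g$, a contradiction.
\end{proof}

\begin{teo}\label{teo_pointed}
For all but finitely many pairs $(g,\Gamma)$, with $g\geq4$ and $\Gamma\subset\Mod_g$ maximal of finite index, $\M_{g,n}(\Gamma)$ is of general type for every $n\geq1$.
\end{teo}

\begin{proof}
Apply Proposition \ref{prop_over} with $\varepsilon=\varepsilon_0$. By Lemma \ref{lemma_point}, an exceptional $\Gamma$ is contained in one of the proper subgroups $\Lambda_i$. Being maximal, it is equal to it.
\end{proof}

\subsection{The case without marked points}

In view of Proposition \ref{prop_fpr}, we need to bound fixed point ratios in primitive groups. The same reduction underlies the work of Guralnick and Thompson on covers of the line \cite{GT}.

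We use the following theorem of Larsen and Tiep \cite{LT}. There is an absolute constant $c>0$ such that
\begin{equation}\label{eq_LT}
|\chi(x)|\leq\chi(1)^{1-c\log|x^P|/\log|P|}
\end{equation}
for every finite quasisimple group $P$ of Lie type, every irreducible character $\chi$ and every $x\in P$. Here $x^P$ is the conjugacy class of $x$.

\begin{lemma}\label{lemma_prim}
Fix $k\geq1$ and $\eta>0$. Let $P$ be a perfect primitive permutation group of degree $N$. Suppose that $P$ is generated by $k$ conjugates of an element $x$ with at least $\eta N$ fixed points. Then either $P$ is isomorphic to an alternating group, or $N$ is bounded in terms of $k$ and $\eta$.
\end{lemma}

\begin{proof}
By the O'Nan--Scott theorem \cite{LPS}, one of the following four cases holds.

\medskip
\emph{Case 1: $P$ has a regular normal subgroup $M$.} The fixed points of $x$ are in bijection with its centralizer in $M$. This centralizer therefore has index at most $1/\eta$ in $M$. The intersection of the centralizers of the $k$ generators is central in $P$, hence trivial. Thus $N=|M|\leq\eta^{-k}$.

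\medskip
\emph{Case 2: $P$ acts on a product $\Sigma^r$, $r\geq2$, permuting the factors transitively.} Let $\nu$ be the number of cycles of $x$ on the factors. Transitivity gives $k(r-\nu)\geq r-1\geq r/2$. A fixed point of $x$ is determined by one coordinate in each cycle. Hence $\eta\leq|\Sigma|^{\nu-r}\leq N^{-1/(2k)}$.

\medskip
\emph{Case 3: $P$ is of simple diagonal type, with socle $T^r$, $r\geq 2$, and permutes the factors transitively.} The points are the cosets of the diagonal in $T^r$, so $N=|T|^{r-1}$. The element $x$ acts by
$$(t_i)_i\mapsto\big(\beta(t_{\pi(i)})\,u_i\big)_i,$$
where $\beta\in\Aut(T)$, $u_i\in T$, and $\pi$ is a permutation with $\nu$ cycles. A tuple lies in a fixed coset when $\beta(t_{\pi(i)})u_i=vt_i$ for some $v\in T$ and all $i$. For each $v$ there are at most $|T|^\nu$ solutions, so there are at most $|T|^\nu$ fixed cosets.

As before $k(r-\nu)\geq r-1$. Since $P$ is perfect, $\pi$ is even, so $r-\nu\geq2$. Therefore
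$$\eta\leq|T|^{1-(r-\nu)}\leq|T|^{-(r-\nu)/2}\leq N^{-1/(2k)}.$$

\medskip
\emph{Case 4: $P$ is almost simple.} Outer automorphism groups of finite simple groups are solvable, so the perfect group $P$ is simple. Discarding the alternating groups and finitely many others, we may assume that it is of Lie type.

The centralizers of the $k$ generators meet trivially, so $|P|\leq|x^P|^k$. By (\ref{eq_LT}), $|\chi(x)|\leq\chi(1)^{1-c/k}$ for all irreducible $\chi$. Let $\mu$ be the least degree of a non-trivial irreducible character. Decomposing the permutation character gives
$$\eta\leq N^{-1}+\mu^{-c/k}.$$
By Jordan's theorem on finite linear groups, $\mu$ tends to infinity with $|P|$. Hence $N$ is bounded.
\end{proof}

\begin{teo}\label{teo_unpointed}
For all but finitely many pairs $(g,\Gamma)$, with $g\geq4$ and $\Gamma\subset\Mod_g$ maximal of finite index, either $\M_g(\Gamma)$ is of general type or its monodromy group is alternating.
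\end{teo}

\begin{proof}
Suppose that $\M_g(\Gamma)$ is not of general type. Its monodromy group is primitive and perfect, and it is generated by $2g+1$ conjugates of the image of a twist. By Proposition \ref{prop_fpr}, this element fixes a proportion at least $\eta_g$ of the points. If the group is not alternating, Lemma \ref{lemma_prim} bounds the index of $\Gamma$ in terms of $g$. A finitely generated group has finitely many subgroups of bounded index.
\end{proof}

\begin{rmk}
Proposition \ref{prop_over} applies to the alternating case too. For fixed $g$ and $\varepsilon>0$, the class $K_{W_\Gamma}+\varepsilon L$ is pseudo-effective for all but finitely many maximal $\Gamma$. The argument of \S\ref{s_rat} cannot reach $\varepsilon=0$ without further input. Its construction of $\HH_\varepsilon$ works equally well for $\p^1\setminus\{0,1,\infty\}$, which has primitive covers of genus zero and arbitrarily large degree.
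\end{rmk}

We end with the consequence for $G$-covers. The finite list in it does not depend on the group.

\begin{coro}
For each $g\geq4$ there is a finite list of non-trivial covers of $\M_g$ with the following property. Let $G$ be any finite group. Let $\R$ be a component of $\R_{g,G}$ of degree greater than one over $\M_g$, whose projection does not factor through a cover in the list. Then the moduli space of $n$-pointed curves with a $G$-cover in $\R$ is of general type for all $n\geq1$. Moreover $\R$ itself is of general type, unless its monodromy group has a non-trivial alternating quotient.
\end{coro}

\begin{proof}
Take the list of the exceptions to Theorems \ref{teo_pointed} and \ref{teo_unpointed}. By Remark \ref{rmk_G}, the component $\R$ corresponds to a proper subgroup of finite index. This subgroup is contained in a maximal one, $\Gamma$, which is not exceptional. Then $\R$ covers $\M_g(\Gamma)$, and its monodromy group surjects onto that of $\M_g(\Gamma)$. The two theorems give the result.
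\end{proof}

\end{document}
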